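\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\alg}{\mathfrak A}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ba}{{\rm Ba}}
\newcommand{\Bo}{{\rm Bo}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Tl}{T_{\rm lim}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\title[LUR norms and the pointwise topology]{On LUR norms and the pointwise topology in spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

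\begin{abstract}
We construct, in ZFC, a compact space $K$ such that $C(K)$ has an equivalent locally uniformly rotund (LUR) norm, although none of its equivalent pointwise lower semicontinuous norms is even strictly convex. The space $K$ fails the Namioka property, and the weak and pointwise topologies of $C(K)$ have different Borel sets. Yet $C(K)$ is isomorphic to a space $C(L)$ having an equivalent pointwise lower semicontinuous LUR norm.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\omega=\{0,1,2,\dots\}$, topological spaces are Hausdorff and Banach spaces are real. For a compact space $K$, the space $C(K)$ of continuous functions carries the supremum norm $\|\cdot\|_\infty$. When it is given the pointwise or the weak topology we write $C_p(K)$ or $C_w(K)$. The symbols $\Bo$ and $\Ba$ stand for the Borel and the Baire $\sigma$-algebra. For a seminorm $p$ we put
$$
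Q_p(x,y):=2p(x)^2+2p(y)^2-p(x+y)^2\ \ge\ \big(p(x)-p(y)\big)^2 .
$$
A norm $p$ is \emph{locally uniformly rotund} (LUR) if $Q_p(x,x_n)\to 0$ implies $x_n\to x$. It is \emph{strictly convex} if its spheres contain no segments, and \emph{Kadec} if the weak and norm topologies agree on its unit sphere. LUR norms are strictly convex and Kadec. A norm on $C(K)$ is \emph{pointwise Kadec} if the pointwise and norm topologies agree on its unit sphere, and \emph{pointwise lower semicontinuous} (lsc) if its closed balls are closed in $C_p(K)$.

The LUR norms which have been constructed on spaces $C(K)$ are, as a rule, pointwise lsc (see \cite[Chapter~VII]{DGZ} and \cite{MOTV,ST}). It is this feature that yields topological information about~$K$. Recall that $K$ has the \emph{Namioka property} if every continuous map from a Baire space $B$ into $C_p(K)$ is norm continuous at the points of a dense $G_\delta$ set. Equivalently, every separately continuous function on $B\times K$ is jointly continuous at the points of $D\times K$ for some dense $G_\delta$ set $D\sub B$ (cf.~\cite{Na}). A topology on $C(K)$ is \emph{$\sigma$-fragmented} if, for every $\eps>0$, there is a cover $C(K)=\bigcup_{n}X_n$ such that every nonempty subset of every $X_n$ has a nonempty relatively open subset of norm diameter less than~$\eps$. By \cite{DG,JNR,Ra}, each of the following statements implies the next one:
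\begin{enumerate}
\item[(P1)] $C(K)$ has an equivalent pointwise lsc LUR norm;
\item[(P2)] $C(K)$ has an equivalent pointwise Kadec norm;
\item[(P3)] $C_p(K)$ is $\sigma$-fragmented;
\item[(P4)] $K$ has the Namioka property.
\end{enumerate}
Moreover, (P2) implies
\begin{enumerate}
\item[(P5)] $\Bo(C_p(K))=\Bo(C(K))$.
\end{enumerate}
An arbitrary equivalent LUR norm gives the analogues of (P2), (P3) and (P5) for the weak topology \cite{Ed,JNR}.

This leads to the problem of whether the semicontinuity assumption is needed. If $C(K)$ has an equivalent LUR norm, must (P1) hold? Must $K$ at least have the Namioka property? To the best of our knowledge these questions have remained open, as have the corresponding ones for Kadec norms and for $\sigma$-fragmentability; see \cite{BKT,DGZ,MOTV,ST} for this circle of problems. Two kinds of examples come close. Haydon \cite{Ha95} found scattered compacta without the Namioka property. However, for scattered $K$ the weak and pointwise topologies agree on bounded sets, so every equivalent norm is pointwise lsc. For $K=\beta\omega$ the two topologies do differ substantially: Avil\'es, Plebanek and Rodr\'iguez \cite{APR} proved that their Baire $\sigma$-algebras are distinct, and Marciszewski and Plebanek \cite{MP} proved the same for the Borel $\sigma$-algebras. But $C(\beta\omega)$ has no equivalent Kadec norm at all (see \cite{Ta}).

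We answer all these questions in the negative. In Section~\ref{sec:main} we construct compact spaces $K$ and $L$ such that $C(K)$ and $C(L)$ are isomorphic, $L$ satisfies (P1), and no equivalent pointwise lsc norm on $C(K)$ is strictly convex (Theorem~\ref{main}). In Section~\ref{sec:namioka} we show that $K$ fails all of (P1)--(P5), and in particular that
$$
\Bo(C_p(K))\neq \Bo(C_w(K))=\Bo(C(K))
$$
(Theorem~\ref{namioka}). Hence none of these five properties is determined by the isomorphism class of $C(K)$. The last section contains a few questions.

The construction resembles one from \cite[Section~2]{APR}. There the authors use algebras of subsets of $\omega\times2^\omega$ whose members have clopen sections with convergent Lebesgue measures. Averaging over the sections behaves well on such an algebra. Finitely supported measures can still be defeated, section by section, since the measure of a clopen set says nothing about which points of a given finite set it contains \cite[Lemma~2.6]{APR}. In our construction the sections are indexed by a tree. The averages over the sections then see a tree whose function space is LUR renormable, while finite sets of points see an infinitely branching tree with no good renormings. The latter is a variant of the tree of injections used by Haydon \cite{Ha95,Ha99}, and our category arguments follow the pattern of his.

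\subsection*{Terminology}

We write $\lambda$ for the usual product measure on $2^\omega$ and $1_A$ for the indicator function of a set~$A$. For a transfinite sequence $t$, we denote by $|t|$ its length and by $t\cat j$ its extension by one term $j$. The relation $t\sub s$ means that $t$ is an initial segment of~$s$.

A \emph{tree} is a partially ordered set $\Upsilon$ in which the predecessors of each element are well ordered. It is \emph{Hausdorff} if distinct elements of limit height have distinct sets of predecessors. In that case we give $\Upsilon$ the coarsest topology in which all the sets $\{x:x\le y\}$ are clopen. These sets are compact, and $\Upsilon$ is locally compact and scattered. A nonempty set $S\sub\Upsilon$ is \emph{ever-branching} if above each of its elements there are two incomparable elements of~$S$. Haydon proved that $C_0(\Upsilon)$ has an equivalent LUR norm if and only if some nondecreasing real function on $\Upsilon$ has no `bad points' and is constant on no ever-branching set. A point with finitely many immediate successors is never bad, so his theorem includes the following statement, which is all we use.

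\begin{theo}[\cite{Ha99}]\label{haydon}
Let $\Upsilon$ be a Hausdorff tree in which every element has finitely many immediate successors. If there is a nondecreasing function $\rho:\Upsilon\to\mathbb R$ which is constant on no ever-branching set, then $C_0(\Upsilon)$ has an equivalent LUR norm.
\end{theo}

\section{A space $C(K)$ with an LUR norm but no pointwise lsc strictly convex norm}\label{sec:main}

We begin with three lemmas on renormings. They adapt the three-space argument of Godefroy, Troyanski, Whitfield and Zizler \cite{GTWZ} to the pointwise topology; for related results see \cite{BKT}. We include the proofs, since semicontinuity is the point at issue. In these lemmas $L$ is a compact space.

\begin{definition}
A seminorm on $C(L)$ is \emph{tame} if it is bounded by a multiple of $\|\cdot\|_\infty$ and its restriction to every norm bounded set is pointwise lsc.
\end{definition}

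A tame equivalent norm is pointwise lsc, because the closed balls of $\|\cdot\|_\infty$ are pointwise closed. A supremum of tame seminorms is tame, and so is $p=(\sum_kc_kp_k^2)^{1/2}$ for tame $p_k$ and $c_k>0$, provided in each case that the result is bounded by a multiple of $\|\cdot\|_\infty$. In the second case $Q_p=\sum_kc_kQ_{p_k}$, so $Q_p(f,f_n)\to0$ implies $Q_{p_k}(f,f_n)\to0$ for every~$k$. We use these remarks without further mention.

The first lemma is a form of Deville's lemma \cite[Lemma~VII.1.1]{DGZ}.

\begin{lem}\label{deville}
Let $\vf_i,\psi_i$ $(i\in I)$ be tame seminorms on $C(L)$, all bounded by the same multiple of $\|\cdot\|_\infty$. There is a tame seminorm $\theta$ such that, whenever $Q_\theta(f,f_n)\to0$, there are $i_n\in I$ with
$$
\vf_{i_n}(f)\to\sup_{i\in I}\vf_i(f)\quad\mbox{and}\quad Q_{\psi_{i_n}}(f,f_n)\to0 .
$$
\end{lem}
\begin{proof}
Define $\theta_k^2:=\sup_i(\vf_i^2+\psi_i^2/k)$ for $k\ge1$, and $\theta^2:=\sum_k2^{-k}\theta_k^2$. Suppose that $Q_\theta(f,f_n)\to0$ and fix $k$. Choose $i=i(k,n)$ at which the supremum defining $\theta_k(f+f_n)^2$ is attained up to $2^{-n}$. Then
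\begin{multline*}
Q_{\theta_k}(f,f_n)+2^{-n}\ge 2\Big(\theta_k(f)^2-\vf_i(f)^2-\frac{\psi_i(f)^2}{k}\Big)\\
+Q_{\vf_i}(f,f_n)+\frac{Q_{\psi_i}(f,f_n)}{k}.
\end{multline*}
The three summands on the right are non-negative, so each tends to $0$ as $n\to\infty$. Put $c:=\sup_i\psi_i(f)^2$. We can find $n_1<n_2<\dots$ such that, for $n\ge n_k$,
$$
Q_{\psi_{i(k,n)}}(f,f_n)\le\frac1k\quad\mbox{and}\quad \vf_{i(k,n)}(f)^2\ge\sup_i\vf_i(f)^2-\frac{c+1}{k}.
$$
Take $i_n:=i(k,n)$ for $n_k\le n<n_{k+1}$.
\end{proof}

\begin{lem}\label{ideal}
Let $L_0\sub L$ be closed, and suppose that $L\sm L_0$ is the union of an infinite disjoint family $\{Z_\gamma:\gamma\in\Gamma\}$ of clopen subsets of $L$ homeomorphic to~$2^\omega$. There is a tame seminorm $N$ on $C(L)$ such that, if $g$ vanishes on $L_0$ and $Q_N(g,g_n)\to0$, then $\|g_n-g\|_\infty\to0$.
\end{lem}
\begin{proof}
Let $\{z_m:m\in\omega\}$ be dense in $2^\omega$. For $h\in C(2^\omega)$ let $o_m(h)$ be the largest oscillation of $h$ on a cylinder of length $m$, and set
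$$
\|h\|_c^2:=\|h\|_\infty^2+\sum_m2^{-m}\big(o_m(h)^2+h(z_m)^2\big).
$$
This equivalent norm is pointwise lsc. It is also LUR. Indeed, if $Q_{\|\cdot\|_c}(h,h_n)\to0$, then $o_m(h_n)\to o_m(h)$ and $h_n(z_m)\to h(z_m)$ for all $m$. Hence $\limsup_n\|h_n-h\|_\infty\le2o_m(h)$ for all~$m$, and $o_m(h)\to0$.

For $f\in C(L)$ we regard $f_\gamma:=f|_{Z_\gamma}$ as an element of $C(2^\omega)$. For finite $F\sub\Gamma$ put
$$
\vf_F(f):=\sum_{\gamma\in F}\|f_\gamma\|_\infty,\qquad
\psi_F(f)^2:=\sum_{\gamma\in F}\|f_\gamma\|_c^2+\sup_{\gamma\notin F}\|f_\gamma\|_\infty^2 .
$$
Let $\theta_m$ be given by Lemma~\ref{deville} for the index set $\{F:|F|=m\}$. Define
$$
N(f)^2:=\|f|_{L_0}\|_\infty^2+\sum_mc_m\theta_m(f)^2,
$$
where $c_m>0$ is so small that $c_m\theta_m^2\le2^{-m}\|\cdot\|_\infty^2$.

Let $g$ and $g_n$ be as in the statement. Then $g_n\to0$ uniformly on $L_0$. By compactness, $(\|g_\gamma\|_\infty)_{\gamma}\in c_0(\Gamma)$. Given $\eps>0$, the set $F:=\{\gamma:\|g_\gamma\|_\infty\ge\eps\}$ is therefore finite, and $\eta:=\sup_{\gamma\notin F}\|g_\gamma\|_\infty<\eps$. Every $F'\neq F$ of the same size satisfies $\vf_{F'}(g)\le\vf_F(g)-(\eps-\eta)$. So the indices provided by Lemma~\ref{deville} for $\theta_{|F|}$ are eventually equal to $F$, and $Q_{\psi_F}(g,g_n)\to0$. It follows that $(g_n)_\gamma\to g_\gamma$ for $\gamma\in F$, and that $\sup_{\gamma\notin F}\|(g_n)_\gamma\|_\infty\to\eta$. Thus $\limsup_n\|g_n-g\|_\infty\le2\eps$.
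\end{proof}

\begin{lem}\label{threespace}
Let $L$ and $L_0$ be as in Lemma~\ref{ideal}. If $L_0$ is scattered and $C(L_0)$ has an equivalent LUR norm, then $C(L)$ has an equivalent pointwise lsc LUR norm.
\end{lem}
\begin{proof}
Let $\|\cdot\|_0$ be an equivalent LUR norm on $C(L_0)$, let $\Sigma$ be its unit sphere, and let $q:C(L)\to C(L_0)$ be the restriction operator. By the Bartle--Graves theorem there is a continuous map $b:\Sigma\to C(L)$ with $qb(a)=a$. We truncate the functions $b(a)$ at a constant which bounds $\Sigma$ in the supremum norm, and then pass to $(b(a)-b(-a))/2$. In this way we may assume that $b$ is bounded and odd. For $a\in\Sigma$ choose a functional $a^*$ with $\|a^*\|_0=a^*(a)=1$, in such a way that $(-a)^*=-a^*$. With $N$ from Lemma~\ref{ideal}, define
$$
\vf_a(f):=|a^*(qf)|,\qquad \psi_a(f):=N\big(f-a^*(qf)\,b(a)\big).
$$
Measures on a scattered compact space are purely atomic, so $f\mapsto a^*(qf)$ is pointwise continuous on bounded sets. Hence $\vf_a$, $\psi_a$ and $\|q(\cdot)\|_0=\sup_a\vf_a$ are tame. Let $\theta$ be given by Lemma~\ref{deville} for these two families. The formula
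$$
p(f)^2:=\|f\|_\infty^2+N(f)^2+\|qf\|_0^2+\theta(f)^2
$$
defines an equivalent pointwise lsc norm.

Suppose that $Q_p(f,f_n)\to0$. Then $\{f_n\}$ is bounded and $qf_n\to qf$. If $qf=0$, then $f_n\to f$ by Lemma~\ref{ideal}. Otherwise put $r:=\|qf\|_0$ and $a:=qf/r$. There are $a_n\in\Sigma$ with $|a_n^*(a)|\to1$ and $Q_{\psi_{a_n}}(f,f_n)\to0$. Since $\psi_{-a_n}=\psi_{a_n}$, we may assume that $a_n^*(a)\to1$. Then $\|a+a_n\|_0\to2$, so $a_n\to a$. Consequently both $a_n^*(qf)b(a_n)$ and $a_n^*(qf_n)b(a_n)$ converge in norm to $rb(a)$. As $Q_N$ is uniformly continuous on bounded sets, we obtain
$$
Q_N\big(f-rb(a),\,f_n-rb(a)\big)\to0 .
$$
The function $f-rb(a)$ vanishes on $L_0$, so Lemma~\ref{ideal} gives $f_n\to f$.
\end{proof}

We now introduce the combinatorial objects. Let $\EE$ be the countable family of all clopen sets $E\sub2^\omega$ with $\lambda(E)=1/2$. It is closed under complements, and
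\begin{equation}\label{miss}
\mbox{every finite subset of $2^\omega$ is disjoint from some $E\in\EE$.}
\end{equation}
Fix a partition of $\omega$ into infinite sets $\Omega(E,E')$, where $E,E'\in\EE$. For $j\in\Omega(E,E')$ put
$$
D_{j,0}:=E'\qquad\mbox{and}\qquad D_{j,k}:=E\quad\mbox{for }k\ge1 .
$$

\begin{definition}
A subset of $\omega$ is \emph{rich} if it has infinite intersection with every $\Omega(E,E')$. We denote by $T$ the set of all injections $t:\alpha\to\omega$, where $\alpha<\omega_1$, such that $\omega\sm\ran t$ is rich. We write $\Tl$ for the set of those $t\in T$ whose length is a nonzero limit ordinal.
\end{definition}

The set $T$ is closed under initial segments, and $t\cat j\in T$ whenever $t\in T$ and $j\notin\ran t$. Put $\Gamma:=T\times\omega$ and $\Upsilon:=\Gamma\cup\Tl$. For $s\in T$ let
\begin{gather*}
I_s:=\{(t,k)\in\Gamma:\ t\subsetneq s,\ k\le s(|t|)\},\\
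\Lambda_s:=\{u\in\Tl:\ u\sub s\},\qquad J_s:=I_s\cup\Lambda_s .
\end{gather*}
Note that $I_s$ determines $s$. We order $\Upsilon$ by declaring that the set of strict predecessors of $(s,k)\in\Gamma$ is $J_s\cup\{(s,l):l<k\}$, and that of $u\in\Tl$ is $J_u\sm\{u\}$. In other words, the infinite branching of $T$ at $t$ is replaced by a comb with spine $(t,0)<(t,1)<\dots$, which we leave at $(t,j)$ in order to reach $t\cat j$.

\begin{lem}\label{comb}
$\Upsilon$ is a Hausdorff tree, the points of $\Gamma$ are isolated, the sets $J_s$ are compact and open, and $C_0(\Upsilon)$ has an equivalent LUR norm.
\end{lem}
\begin{proof}
The set $J_s$ is downward closed. It is a concatenation of finite blocks indexed by the initial segments $t$ of $s$: the block of $t$ lists $t$ itself if $t\in\Tl$, followed by $(t,0),\dots,(t,s(|t|))$ if $t\neq s$. So $\Upsilon$ is a tree, with root $(\emptyset,0)$. Its elements of limit height are exactly those of $\Tl$, so the points of $\Gamma$ are isolated. The tree is Hausdorff because $I_u$ determines~$u$. If $s\ne\emptyset$, then $J_s$ has a greatest element, namely $s$ if $s\in\Tl$, and $(t,j)$ if $s=t\cat j$. Hence $J_s$ is compact and open.

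The only immediate successor of $u\in\Tl$ is $(u,0)$. Those of $(t,k)$ are $(t,k+1)$ and, if $k\notin\ran t$, $(t\cat k,0)$. Define $\pi:\Upsilon\to T$ by $\pi(t,k):=t$ and $\pi(u):=u$, and set
$$
\rho(x):=\sum_{j\in\ran\pi(x)}2^{-j}.
$$
If $x\le y$, then $\pi(x)\sub\pi(y)$, so $\rho(x)\le\rho(y)$. Since $\pi(y)$ is injective, equality holds only if $\pi(x)=\pi(y)$. The fibres of $\pi$ are chains, so $\rho$ is constant on no ever-branching set. Theorem~\ref{haydon} now applies.
\end{proof}

We can now prove the main theorem.

\begin{theo}\label{main}
There are zero-dimensional compact spaces $K$ and $L$ such that:
\begin{enumerate}
\item[(i)] $C(K)$ and $C(L)$ are isomorphic;
\item[(ii)] $C(L)$ has an equivalent pointwise lsc LUR norm;
\item[(iii)] no equivalent pointwise lsc norm on $C(K)$ is strictly convex.
\end{enumerate}
In particular, $C(K)$ has an equivalent LUR norm, but no pointwise lsc one.
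\end{theo}
\begin{proof}
{\sc I. The construction.}
Let $Z:=2^\omega\cup\{*\}$, where $*$ is an isolated point, and let
$$
Y:=(\Gamma\times Z)\cup\Tl\cup\{\infty\}.
$$
We call a subset of $Y$ \emph{local} if it is a finite union of sets $\{\gamma\}\times C$ with $\gamma\in\Gamma$ and $C$ clopen in~$Z$. For $s\in T$ define
$$
B^0_s:=\Lambda_s\cup\bigcup_{(t,k)\in I_s}\{(t,k)\}\times D_{s(|t|),k},
\qquad
B^1_s:=B^0_s\cup(I_s\times\{*\}).
$$
For $i=0,1$ let $\alg^i$ be the algebra of subsets of $Y$ generated by the local sets and the sets $B^i_s$, $s\in T$. Every member of $\alg^i$ has clopen sections over all $\gamma\in\Gamma$. The following facts are immediate from the definitions:
\begin{enumerate}
\item[(a)] $B^i_\emptyset=\emptyset$, and $B^i_t\sub B^i_s$ whenever $t\sub s$;
\item[(b)] $B^i_{t\cat j}\sm B^i_t$ is local;
\item[(c)] if $u$ is the longest common initial segment of $s$ and $s'$, then $B^i_s\cap B^i_{s'}$ is the union of $B^i_u$ and a local set.
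\end{enumerate}
In (c), the local set lies over the finitely many points $(u,k)\in I_s\cap I_{s'}$.

\smallskip
{\sc II. The compact spaces $K$ and $L$.}
The generators of $\alg^i$ separate the points of~$Y$. We check that every ultrafilter $\FF$ on $\alg^i$ consists of the sets containing some point of~$Y$.

If $\FF$ contains some $\{\gamma\}\times Z$, this follows from the compactness of $Z$. So assume that $\FF$ contains no local set. If it contains no $B^i_s$ either, then it agrees on the generators with the ultrafilter of~$\infty$. Otherwise choose $u$ of least length with $B^i_u\in\FF$. By (a) and (b), $u\in\Tl$. By (a), (c) and minimality, $B^i_s\in\FF$ if and only if $u\sub s$, that is, if and only if $u\in B^i_s$. Thus $\FF$ is the ultrafilter of~$u$.

Therefore $Y$, with $\alg^i$ as a base, is the Stone space of $\alg^i$. We call this compact space $K$ if $i=0$, and $L$ if $i=1$. In both spaces each $\{\gamma\}\times Z$ is a clopen copy of~$Z$.

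\smallskip
{\sc III. Claim.} \emph{The spaces $C(K)$ and $C(L)$ are isomorphic.}

Let $V^i$ be the linear span of the indicator functions of $Y$, of the local sets and of the sets $B^i_s$. By (c), $V^i$ is closed under products. By the Stone--Weierstrass theorem, $C(K)$ and $C(L)$ are the uniform closures of $V^0$ and $V^1$, respectively.

Consider the Banach space of all bounded functions on $Y$ which are continuous on each $\{\gamma\}\times Z$. Define an operator $S$ on this space by
$$
(Sf)(\gamma,*):=2\int_{2^\omega}f(\gamma,z)\,{\rm d}\lambda(z)-f(\gamma,*),
$$
and $(Sf)(y):=f(y)$ at all other points $y\in Y$. Then $\|S\|\le3$ and $S^2$ is the identity. The operator $S$ fixes $1_Y$ and maps the span of the indicators of local sets into itself. Since $\lambda(D_{j,k})=1/2$ for all $j$ and $k$, it interchanges $1_{B^0_s}$ and $1_{B^1_s}$. So $S$ maps $V^0$ onto $V^1$, and hence $C(K)$ onto $C(L)$.

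\smallskip
{\sc IV. Claim.} \emph{The space $C(L)$ has an equivalent pointwise lsc LUR norm.}

Let $L_0:=L\sm(\Gamma\times2^\omega)$. Identifying $(\gamma,*)$ with $\gamma$, we have $L_0=\Upsilon\cup\{\infty\}$ as a set. The traces on $L_0$ of the generators of $\alg^1$ are the finite subsets of $\Gamma$ and the sets $J_s$. By Lemma~\ref{comb}, these are clopen in the one-point compactification of $\Upsilon$. So the identity map from that compactification onto $L_0$ is continuous, and therefore a homeomorphism. Thus $L_0$ is scattered, and $C(L_0)\cong C_0(\Upsilon)\oplus\mathbb R$ has an equivalent LUR norm. The claim follows from Lemma~\ref{threespace}.

\smallskip
{\sc V. A topology on $T$.}
From now on we work with $K$, and we put $f_s:=1_{B^0_s}\in C(K)$. Since $B^0_s$ determines $I_s$, we have
\begin{equation}\label{separated}
\|f_s-f_{s'}\|_\infty=1\quad\mbox{whenever }s\ne s'.
\end{equation}
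Give $T$ the coarsest topology in which the sets
$$
\{s:f_s(y)=1\},\qquad\{s:j\in\ran s\},\qquad\{s:t\sub s\}
$$
are clopen for all $y\in Y$, $j\in\omega$ and $t\in T$. Then $T$ is a zero-dimensional Hausdorff space, and the map
$$
\Phi:T\to C_p(K),\qquad\Phi(s):=f_s,
$$
is continuous and injective. For $t\in T$ and a finite set $F\sub\omega\sm\ran t$, the set
$$
W(t,F):=\{s\in T:\ t\sub s,\ F\cap\ran s=\emptyset\}
$$
is open. It contains $t$, and it contains $t\cat j$ for every $j\notin F\cup\ran t$.

We claim that \emph{every nonempty open set $U\sub T$ contains some $W(t,F)$}. In particular, $T$ has no isolated points. Fix $s\in U$. There are finite sets $P\sub Y$, $H\sub\omega$ and $R\sub T$ such that $U$ contains every $s'\in T$ satisfying
\begin{equation}\label{nbhd}
\begin{gathered}
f_{s'}|_P=f_s|_P,\qquad H\cap\ran s'=H\cap\ran s,\\
t\sub s'\iff t\sub s\quad\mbox{for all }t\in R.
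\end{gathered}
\end{equation}
We may assume that $R$ contains $P\cap\Tl$, and also every $t$ such that $P$ meets $\{(t,k)\}\times Z$ for some~$k$. By \eqref{miss}, there is $E\in\EE$ such that $P\cap(\Gamma\times E)=\emptyset$. As $\omega\sm\ran s$ is rich, we can choose $j\in\Omega(E,E)$ outside $H\cup\ran s$ such that $s\cat j$ is an initial segment of no member of~$R$.

Let $s'\in W(s\cat j,H\sm\ran s)$. The condition on $H$ in \eqref{nbhd} clearly holds. If $t\in R$ and $t\sub s'$, then $t$ is comparable with $s\cat j$ and does not extend it, so $t\sub s$. This gives the condition on $R$, and it shows that $f_{s'}$ and $f_s$ agree on $P\cap\Tl$. Both functions vanish at $\infty$. Finally, let $y=((t,k),z)\in P$. If $t\subsetneq s$, then $s'(|t|)=s(|t|)$, so $f_{s'}(y)=f_s(y)$. If $t=s$, then both values are $0$, because $z\notin E=D_{j,k}$. If $t\not\sub s$, then $t\not\sub s'$, and again both values are~$0$. Hence $W(s\cat j,H\sm\ran s)\sub U$.

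\smallskip
Recall that a \emph{$\pi$-base} is a family of nonempty open sets such that every nonempty open set contains one of them.

\smallskip
{\sc VI. Claim.} \emph{Let $\GG_n$ $(n\ge1)$ be $\pi$-bases of $T$, let $U\sub T$ be nonempty and open, and let $A\sub\omega_1$ be stationary. There are $t\in U$ with $|t|\in A$ and sets $G_n\in\GG_n$ such that each $G_n$ contains $t$, and contains $t\cat j$ for all but finitely many $j\in\omega\sm\ran t$.}

First note that, for every $\beta<\omega_1$, each $W(s,F)$ has elements of length at least~$\beta$. Indeed, split $\omega\sm(F\cup\ran s)$ into two rich sets, and use the first one to append to $s$ an injective sequence of length~$\beta$. These elements form an open set.

Take a countable elementary submodel $M$ of a large enough structure $H(\chi)$, containing all the objects under discussion, such that $\delta:=M\cap\omega_1\in A$. Fix ordinals $\beta_n<\delta$ with supremum $\delta$, and enumerate the sets $\Omega(E,E')$ as $\Omega_1,\Omega_2,\dots$. By V, we can choose $(t_0,F_0)\in M$ with $W(t_0,F_0)\sub U$. Suppose that $(t_{n-1},F_{n-1})\in M$ has been defined. By V and elementarity, there are $G_n\in\GG_n$ and $(t_n,F)\in M$ such that
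$$
W(t_n,F)\sub G_n\sub\{s\in W(t_{n-1},F_{n-1}):|s|\ge\beta_n\}.
$$
Then $t_{n-1}\sub t_n$, $F_{n-1}\cap\ran t_n=\emptyset$ and $\beta_n\le|t_n|<\delta$. Since $\omega\sm\ran t_n$ is rich, it has a finite subset $F_n\supseteq F\cup F_{n-1}$ such that $|F_n\cap\Omega_m|\ge n$ for all $m\le n$.

The union $t:=\bigcup_nt_n$ is an injection of length $\delta$, and its range misses the rich set $\bigcup_nF_n$. So $t\in T$. For every $n$, the set $W(t_n,F_n)$ contains $t$ and all $t\cat j$ with $j\notin F_n\cup\ran t$. This proves the claim.

\smallskip
{\sc VII. Claim.} \emph{Let $t$ and $G_n$ be as in Claim~VI, and put
$$
g_t:=f_t+1_{\{(t,0)\}\times2^\omega}\in C(K).
$$
Then both $f_t$ and $g_t$ belong to the pointwise closure of every $\Phi[G_n]$.}

For $f_t$ this is trivial. Given a finite set $P\sub Y$, use \eqref{miss} to find $E\in\EE$ with $P\cap(\Gamma\times E)=\emptyset$, and let $E':=2^\omega\sm E$. By richness there is $j\in\Omega(E,E')\sm\ran t$ with $t\cat j\in G_n$. The difference $f_{t\cat j}-f_t$ is the indicator of
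$$
\big(\{(t,0)\}\times E'\big)\cup\big(\{(t,k):1\le k\le j\}\times E\big).
$$
This set has the same trace on $P$ as $\{(t,0)\}\times2^\omega$. So $f_{t\cat j}$ agrees with $g_t$ on~$P$.

\smallskip
{\sc VIII. Claim.} \emph{No equivalent pointwise lsc norm $p$ on $C(K)$ is strictly convex.}

For $G\sub T$ let $\Delta(G)$ be the closed convex hull of $\Phi[G]$ in $C_p(K)$. Let $\GG_n$ be the family of all nonempty open $G\sub T$ such that the oscillation of $p$ on $\Delta(G)$ is at most~$1/n$. We show that $\GG_n$ is a $\pi$-base.

Let $U$ be nonempty and open, and put $r:=\sup_{s\in U}p(f_s)$. As $U$ is infinite, $r>0$. Take $0<\eps<\min(r,1/n)$ and $s\in U$ with $p(f_s)>r-\eps$. The ball $\{f:p(f)\le r-\eps\}$ is convex and pointwise closed. By the Hahn--Banach theorem in $C_p(K)$, there is a finitely supported measure $\nu$ such that $\nu(f_s)$ is greater than the supremum of $\nu$ on this ball. The set
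$$
G:=\{s'\in U:\ f_{s'}\mbox{ agrees with $f_s$ on the support of }\nu\}
$$
is open and contains $s$. The functional $\nu$ is equal to $\nu(f_s)$ on $\Delta(G)$, so $p>r-\eps$ there. Also $p\le r$ on $\Delta(G)$, by convexity and lower semicontinuity. Thus $G\in\GG_n$.

By Claims VI and VII, there are $t\in T$ and $G_n\in\GG_n$ such that the segment joining $f_t$ to $g_t$ lies in every $\Delta(G_n)$. So $p$ is constant on this segment, and $f_t\neq g_t$. This finishes the proof of the theorem.
\end{proof}

\section{The Namioka property and the Borel $\sigma$-algebras}\label{sec:namioka}

In this section $K$, $L$, $T$ and $\Phi$ are as in the proof of Theorem~\ref{main}. A topological space is \emph{fragmented} by a metric $d$ if each of its nonempty subsets has nonempty relatively open subsets of arbitrarily small $d$-diameter. No relation between $d$ and the topology is assumed.

\begin{lem}\label{baire}
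The space $T$ is a Baire space. If both $A\sub\omega_1$ and $\omega_1\sm A$ are stationary, then $T_A:=\{s\in T:|s|\in A\}$ does not have the Baire property in~$T$.
\end{lem}
\begin{proof}
The nonempty open subsets of a dense open set form a $\pi$-base. So, by Claim~VI, a set which is comeager in some nonempty open set has elements with length in any given stationary set. In particular it is nonempty, which proves the first assertion. It also follows that neither $T_A$ nor its complement is comeager in any nonempty open set, which proves the second.
\end{proof}

\begin{theo}\label{namioka}
The space $C(K)$ has an equivalent LUR norm, and yet:
\begin{enumerate}
\item[(i)] $K$ does not have the Namioka property;
\item[(ii)] $C_p(K)$ is not $\sigma$-fragmented, and $C(K)$ has no equivalent pointwise Kadec norm;
\item[(iii)] $C_p(K)$ is not fragmented by any metric;
\item[(iv)] $\Bo(C_p(K))\ne\Bo(C_w(K))=\Bo(C(K))$.
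\end{enumerate}
\end{theo}
\begin{proof}
(i) The map $\Phi:T\to C_p(K)$ is continuous, and $T$ is a Baire space without isolated points. By \eqref{separated}, $\Phi$ is norm continuous at no point.

(ii) This follows from (i), because (P2)$\Rightarrow$(P3)$\Rightarrow$(P4).

(iii) Suppose that a metric $d$ fragments $C_p(K)$; all closures below are pointwise. Let $\GG_n$ consist of the nonempty open sets $G\sub T$ such that $\overline{\Phi[G]}$ has $d$-diameter at most $1/n$. Given a nonempty open $U\sub T$, choose an open set $O\sub C_p(K)$ such that $O\cap\overline{\Phi[U]}$ is nonempty and has $d$-diameter at most $1/n$. Then $O$ contains $f_s$ for some $s\in U$. Take an open set $O'\ni f_s$ with $\overline{O'}\sub O$. Then $U\cap\Phi^{-1}[O']\in\GG_n$. Hence each $\GG_n$ is a $\pi$-base. Claims VI and VII now give $t\in T$ with $d(f_t,g_t)=0$, although $f_t\ne g_t$.

(iv) The equality holds because $C(K)$ has an equivalent Kadec norm \cite{Ed}. Let $A$ be as in Lemma~\ref{baire}. By \eqref{separated}, the set $\Phi[T_A]$ is norm closed, so it belongs to $\Bo(C_w(K))$. If it were Borel in $C_p(K)$, then its preimage $T_A$ would be Borel in $T$, contrary to Lemma~\ref{baire}.
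\end{proof}

The space $L$ satisfies (P1), and therefore all of (P1)--(P5). Since $C(K)$ and $C(L)$ are isomorphic, we obtain:

\begin{cor}
None of the properties {\rm(P1)--(P5)} of a compact space is preserved by isomorphisms of the corresponding Banach spaces of continuous functions. In particular, the Namioka property is not.
\end{cor}

\section{Some open problems}

The space constructed above is neither separable nor first countable, which suggests our first question.

\begin{problem}
Let $K$ be a compact space which is separable or first countable, and suppose that $C(K)$ has an equivalent LUR norm. Must $K$ have the Namioka property?
\end{problem}

\begin{problem}
If $C(K)$ has an equivalent LUR norm, is it isomorphic to $C(L)$ for some compact space $L$ satisfying {\rm(P1)}?
\end{problem}

\begin{problem}\label{single}
If $C(K)$ has an equivalent LUR norm, is every Radon measure on $K$ a Borel function on $C_p(K)$?
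\end{problem}

Our example does not answer Problem~\ref{single}. In contrast with the case of $\beta\omega$ studied in \cite{APR}, no single measure on $K$ tells the two topologies apart.

\begin{prop}
Let $K$ be the space of Theorem~\ref{main}. Every Radon probability measure on $K$ is the weak$^*$ limit of a sequence of finitely supported probabilities. Consequently, $\Ba(C_p(K))=\Ba(C_w(K))$.
\end{prop}
\begin{proof}
The closed set $K_0:=K\sm(\Gamma\times2^\omega)$ is scattered. Indeed, the points $(\gamma,*)$ are isolated, and if a subset of $\Tl\cup\{\infty\}$ meets $\Tl$, then any of its elements $u$ of least length is isolated in it by~$B^0_u$. So a Radon probability $\mu$ is purely atomic on $K_0$. By regularity, outside $K_0$ it is concentrated on countably many sets $\{\gamma\}\times2^\omega$.

Thus $\mu=\sum_ia_i\mu_i$, where $a_i\ge0$, $\sum_ia_i=1$, and each $\mu_i$ is a probability concentrated on a compact metrizable set. Choose finitely supported probabilities $\mu_{i,n}$ which converge weak$^*$ to $\mu_i$ as $n\to\infty$. By dominated convergence, the measures $\sum_{i<n}a_i\mu_{i,n}+(\sum_{i\ge n}a_i)\delta_\infty$ converge weak$^*$ to~$\mu$. The last assertion follows because $\Ba(C_w(K))$ is generated by the Radon probabilities, and $\Ba(C_p(K))$ by the point evaluations \cite{Ed}.
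\end{proof}

\end{document}
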